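\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Xsp}{\mathbb X}
\newcommand{\indic}{\mathbf 1}
\newcommand{\bX}{\mathbf X}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\JJ}{\mathcal J}
\newcommand{\RR}{\mathcal R}
\newcommand{\MM}{\mathcal M}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Fc}{\mathcal F}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\title{A Short Proof of the Concentration of the Minimizers\\ of Empirical Risks}
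\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Escande bounds, with high probability, the distance from the minimizers of an empirical risk to those of the true risk. It holds on general metric spaces, for costs that need be neither convex nor bounded. This work gives a short and self-contained proof, under the same assumptions and with the same constants. The samples with a large error are far from those with a typical error, and two distant sets cannot both be large for a product measure. This observation removes the generalized McDiarmid inequality and the Lipschitz extension on which the original proof rests. It also gives a stronger bound: the growth exponent $\beta$ and the smoothness exponent $\alpha$ need no longer satisfy $\beta-\alpha<2$, and the deviation term decays faster when $1<\beta-\alpha<2$.
\end{abstract}

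\section{Introduction}

Let $\mu$ be a probability measure on a metric space $\Xsp$, and let $(\MM,\vartheta)$ be a metric space of parameters. A cost $l:\MM\times\Xsp\to\R$ and a penalty $\RR:\MM\to\R\cup\{+\infty\}$ define a risk and, for each sample $\bx\in\Xsp^n$, an empirical risk:
\[
\JJ(\phi)=\int l(\phi,x)\,d\mu(x)+\RR(\phi),
\qquad
\JJ_\bx(\phi)=\frac1n\sum_{i=1}^n l(\phi,x_i)+\RR(\phi).
\]
Their sets of minimizers are denoted by $\Sc$ and $\Sc_\bx$. The error made by minimizing $\JJ_\bx$ instead of $\JJ$ is measured by
\[
D(\bx)=\vartheta(\Sc_\bx;\Sc)=\sup_{\phi\in\Sc_\bx}\vartheta(\phi,\Sc).
\]
For $\bX\sim\mu^n$, the main theorem of \citet[Theorem 9]{escande} bounds $D(\bX)$ with high probability, without any condition on the entropy of $\MM$. It is restated in full as Corollary~\ref{cor:escande} below. The aim of this work is to prove it by simpler means.

\subsection{Problem History and Related Works}

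\subsubsection{Algorithm Stability}

Exchanging one observation with an independent copy turns the stability of an estimator into a bound on its expected risk \citep{bousquet,shalev}. Stability on an event of large probability was considered by \citet{kutin}, and unbounded costs by \citet{kontorovich}. \citet{escande} deduced the stability of the sets $\Sc_\bx$, for $\bx$ in a set $\Ac$ of good samples, from a growth condition and from the quadruple inequality of \citet{schotz19}.

Later works use stability for Fr\'echet means \citep{brunel,schotz25} and for the excess risk of Lipschitz costs under quadratic growth \citep{nguyen}. \citet{zekhnini} treat non-convex risks in finite dimension by chaining. These works have different hypotheses, and no other proof of the general theorem is known to the present author.

\subsubsection{Concentration on a Subset}

Conditioning on $\bX\in\Ac$ destroys the independence of the observations. The original proof deals with this in three steps. Following \citet{combes}, a power of $D$ is extended from $\Ac$ to a Lipschitz function on $\Xsp^n$. The mean of the extension is then compared with the conditional mean. Finally, the extension is shown to concentrate by the sub-exponential McDiarmid inequality of \citet{maurer}, which is proved by the entropy method.

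An older point of view describes concentration through sets and medians. In particular, \citet[Section 2.4]{talagrand} studied the distance to a set when each change of coordinate incurs a penalty. Since the sets are arbitrary, they can be taken inside $\Ac$.

\subsection{Contributions}

The proof given here compares two subsets of $\Ac$: the one where $D$ is at most a level $m$, and the one where $D$ is well above $m$. Stability shows that they are far apart, so the product of their probabilities is small. If $m$ is at least a conditional median, the second set is the less probable of the two, and the theorem follows.

This replaces the three steps above by one elementary inequality, Theorem~\ref{thm:product}. That inequality is a functional form of Talagrand's, and its induction step is the tensorization argument of \citet{maurey}. No novelty is claimed for it, and its two-paragraph proof is included.

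The stability estimates and the exchange argument which locates $m$ follow \citet[Lemmas 6 and 7]{escande}. The second is shortened by subtracting the cost of a fixed true minimizer from the outset. The minimal values of the risks then drop out of the decomposition, and a single square-integrable variable remains to be estimated. One page replaces the original argument and its four auxiliary lemmas.

Sections~\ref{sec:prelim} and~\ref{sec:assumptions} describe the setting. Section~\ref{sec:main} derives the theorem from three statements, two of which are proved in Section~\ref{sec:proofs}. No result from the works cited above is assumed.

\section{Preliminaries}\label{sec:prelim}

\subsection{General Facts on Random Variables}

For a random variable $A$, let $\|A\|_{L^k}=(\E|A|^k)^{1/k}$ and $\|A\|_{\psi_1}=\inf\{c>0:\E e^{|A|/c}\le2\}$. Suppose that $A\ge0$ and $\|A\|_{\psi_1}\le1$, that is $\E e^A\le2$. Two consequences will be used. First,
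\begin{equation}\label{eq:moments}
\|A\|_{L^k}\le\max(k/2,1)\qquad\text{for all }k>0.
\end{equation}
Indeed $z^2\le e^z-1$ for $z\ge0$, so $(2A/k)^k\le(e^{2A/k}-1)^{k/2}\le e^A-1$ when $k\ge2$. Smaller values of $k$ follow by monotonicity.

Second, for $T>0$, $H=\sqrt{2nT}+T$ and $\lambda=\min(1,\sqrt{2T/n})$,
\begin{equation}\label{eq:cosh}
\big(\E\cosh(\lambda A)\big)^n\le e^{n\lambda^2/2}\le e^{\lambda H-T}.
\end{equation}
The first inequality follows from $\cosh(\lambda A)-1\le\lambda^2(\cosh A-1)\le\lambda^2(e^A-1)/2$. The second follows from $\lambda H-n\lambda^2/2\ge\lambda(\sqrt{nT/2}+T)\ge T$.

\subsection{Notation}

The variables $X_1,\dots,X_n,Y$ are independent with law $\mu$, and $\bX=(X_1,\dots,X_n)$. Integration in $Y$ alone is written $\E_Y$. Each function $l(\phi,\cdot)$ is $\mu$-integrable. The level set $\{\phi:\JJ(\phi)\le\JJ_0\}$ is written $[\JJ\le\JJ_0]$.

\section{Assumptions}\label{sec:assumptions}

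The setting is that of \citet[Section 3]{escande}.

\subsection{Existence, Growth and Smoothness}

\begin{assumption}\label{ass:exist}
The risk $\JJ$ and almost every empirical risk $\JJ_\bx$ attain a finite minimum. All selections of empirical minimizers are measurable functions of the sample.
\end{assumption}

As in the original work, the events and variables built from these minimizers are taken to be measurable.

\begin{assumption}\label{ass:growth}
For some $\JJ_0\in(\min\JJ,+\infty]$, $\beta\ge1$ and $\tau>0$,
\[
\tau\,\vartheta(\phi,\Sc)^\beta\le\JJ(\phi)-\min\JJ\qquad\text{for all }\phi\in[\JJ\le\JJ_0].
\]
\end{assumption}

\begin{assumption}\label{ass:quad}
There are $\alpha>0$, a set $\Upsilon$ with $\Sc\subseteq\Upsilon\subseteq\MM$ and a pseudometric $a$ on $\Xsp$ such that $\|a\|_{\psi_1}:=\|a(X_1,Y)\|_{\psi_1}$ is finite and, for almost every pair $(x,y)$,
\begin{equation}\label{eq:quad}
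l(\phi,x)-l(\psi,x)-l(\phi,y)+l(\psi,y)\le a(x,y)\,\vartheta(\phi,\psi)^\alpha
\qquad\text{for all }\phi,\psi\in\Upsilon.
\end{equation}
\end{assumption}

Set $a=+\infty$ on the negligible set of pairs where \eqref{eq:quad} fails, so that it holds everywhere. The function $a$ is still symmetric and zero on the diagonal. Its triangle inequality will not be needed.

\subsection{The Good Samples}

Let $\Ac$ be the set of samples $\bx$ such that $\Sc_\bx\subseteq\Upsilon\cap[\JJ\le\JJ_0]$ and
\begin{equation}\label{eq:empgrowth}
\frac\tau2\,\vartheta(\phi,\Sc_\bx)^\beta\le\JJ_\bx(\phi)-\min\JJ_\bx
\qquad\text{for all }\by\in\supp(\mu)^n,\ \phi\in\Sc_\by\cap[\JJ\le\JJ_0].
\end{equation}
In the original notation, \eqref{eq:empgrowth} reads $\widehat\tau\ge\tau/2$. The samples that lie outside $\supp(\mu)^n$ or do not attain a finite minimum form a negligible set, which is removed from $\Ac$.

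Let $p_n=\P(\bX\notin\Ac)$. The remaining assumptions of \citet{escande} state that each condition defining $\Ac$ fails with vanishing probability. They only serve to bound $p_n$. In what follows, $n$ is fixed, Assumptions~\ref{ass:exist}--\ref{ass:quad} hold, and
\[
\beta>\alpha,\qquad p_n\le3/4 .
\]

\subsection{Constants and Normalization}\label{sec:constants}

Write $\gamma=\beta-\alpha$ and $r=\alpha/\gamma$, so that $1+r=\beta/\gamma$. The constants of the original theorem are
\begin{align*}
L&=\tau^{-1}\|a\|_{\psi_1}, & K&=2^{\max(0,\alpha-1)+2}\big(L^{-r}\diam(\Sc)^\alpha+c_2\big),\\
c_1&=\big(4(1+r)\big)^{1+r}, & c_2&=2\max(4r,1)^r,
\end{align*}
where $L>0$, as the definition of $K$ requires. The level $m$ is defined by
\[
m=L^{1/\gamma}\big(c_1n^{-r}+K\sqrt{p_n}\big)^{1/\beta}.
\]
The set $\Sc$ is supposed bounded. If it is not, the bounds below are infinite unless $p_n=0$, and this last case is covered in Appendix~\ref{app:unbounded}.

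Divide $l$, $\RR$ and $\JJ_0$ by $\tau L^{1+r}$, the metric $\vartheta$ by $L^{1/\gamma}$, and $a$ by $\|a\|_{\psi_1}$. This preserves the assumptions, the set $\Ac$ and the constant $K$, and it divides $D$ and $m$ by $L^{1/\gamma}$. The lemmas and the proofs are therefore written with
\[
\tau=\|a\|_{\psi_1}=L=1 .
\]

\section{Main Results}\label{sec:main}

The only concentration tool is the following form of an inequality of \citet[Section 2.4]{talagrand}. It is proved in Section~\ref{sec:proof_product}.

\begin{theorem}\label{thm:product}
Let $b:\Xsp\times\Xsp\to[0,+\infty]$ be symmetric and zero on the diagonal, with $\Lambda=\E\cosh b(X_1,Y)<+\infty$. If two measurable functions $u,v:\Xsp^n\to\R_+$ satisfy
\[
u(\bx)\,v(\by)\le\exp\Big(\sum_{i=1}^n b(x_i,y_i)\Big)\qquad\text{for all }\bx,\by\in\Xsp^n,
\]
then $\E[u(\bX)]\,\E[v(\bX)]\le\Lambda^n$.
\end{theorem}

\subsection{Stability of the Empirical Minimizers}

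Samples are compared through
\[
d(\bx,\by)=\frac1n\sum_{i=1}^n a(x_i,y_i),\qquad \bar d(\by)=\E\,d(\bX,\by).
\]

\begin{lemma}\label{lem:stability}
For $\bx,\by\in\Ac$ and $\phi\in\Sc_\by$,
\begin{align}
D(\by)&\le D(\bx)+\big(2d(\bx,\by)\big)^{1/\gamma},\label{eq:stabD}\\
\JJ_\bx(\phi)-\min\JJ_\bx&\le 2^r d(\bx,\by)^{1+r},\label{eq:stabJ}\\
D(\by)&\le\bar d(\by)^{1/\gamma}.\label{eq:crude}
\end{align}
\end{lemma}

\begin{proof}
Let $\psi\in\Upsilon$ with $\RR(\psi)<+\infty$. Average \eqref{eq:quad} over the pairs $(x_i,y_i)$ and use $\JJ_\by(\phi)\le\JJ_\by(\psi)$. This gives, whether or not $\bx\in\Ac$,
\begin{equation}\label{eq:basic}
\JJ_\bx(\phi)-\JJ_\bx(\psi)\le d(\bx,\by)\,\vartheta(\phi,\psi)^\alpha .
\end{equation}
Each claim is trivial if its right-hand side is infinite. Otherwise, for $\bx\in\Ac$, the infimum over $\psi\in\Sc_\bx$ and \eqref{eq:empgrowth} give
\[
\tfrac12\,\vartheta(\phi,\Sc_\bx)^\beta\le\JJ_\bx(\phi)-\min\JJ_\bx\le d(\bx,\by)\,\vartheta(\phi,\Sc_\bx)^\alpha .
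\]
Hence $\vartheta(\phi,\Sc_\bx)^\gamma\le2d(\bx,\by)$. This yields \eqref{eq:stabJ} by substitution, and \eqref{eq:stabD} because $\vartheta(\phi,\Sc)\le\vartheta(\phi,\Sc_\bx)+D(\bx)$.

Now integrate \eqref{eq:basic} in $\bx$ and take the infimum over $\psi\in\Sc$. Assumption~\ref{ass:growth} gives $\vartheta(\phi,\Sc)^\beta\le\bar d(\by)\,\vartheta(\phi,\Sc)^\alpha$, which proves \eqref{eq:crude}.
\end{proof}

The next lemma, proved in Section~\ref{sec:proof_mean}, shows that $m$ bounds the error of a typical good sample.

\begin{lemma}\label{lem:mean}
It holds that $\E\big[D(\bX)^\beta\,\big|\,\bX\in\Ac\big]\le m^\beta/2$.
\end{lemma}

\subsection{Concentration in Probability}

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{ass:exist}--\ref{ass:quad} hold with $\beta>\alpha$, and let $p_n\le3/4$. For $\delta\in(0,1)$ and $t=\log(1/\delta)$, with probability at least $1-p_n-\delta$,
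\[
\vartheta(\Sc_\bX;\Sc)\le m+\Bigg(4L\bigg(\sqrt{\frac tn}+\frac tn\bigg)\Bigg)^{\frac1{\beta-\alpha}} .
\]
When $\delta\ge1/2$, the second term can be omitted.
\end{theorem}

\begin{proof}
Take $H$ and $\lambda$ as in \eqref{eq:cosh} with $T=2t$, so that $H=2\sqrt{nt}+2t$. Consider the sets
\[
\Fc=\{\bx\in\Ac: D(\bx)\le m\},\qquad
\Ec=\big\{\by\in\Ac: D(\by)>m+(2H/n)^{1/\gamma}\big\}.
\]
By Lemma~\ref{lem:mean} and Markov's inequality, $\Fc$ carries at least half of the mass of $\Ac$. This proves the last assertion, and it shows that $\mu^n(\Ec)\le\mu^n(\Fc)$.

By \eqref{eq:stabD}, $\sum_i a(x_i,y_i)\ge H$ whenever $\bx\in\Fc$ and $\by\in\Ec$. Theorem~\ref{thm:product} thus applies to $u=\indic_\Fc$, $v=e^{\lambda H}\indic_\Ec$ and $b=\lambda a$. Together with \eqref{eq:cosh}, it gives
\[
\mu^n(\Ec)^2\le\mu^n(\Ec)\,\mu^n(\Fc)\le e^{-\lambda H}\big(\E\cosh(\lambda a(X_1,Y))\big)^n\le e^{-2t}=\delta^2 .
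\]
The claimed bound holds on $\Ac\setminus\Ec$, which has probability at least $1-p_n-\delta$.
\end{proof}

The original statement follows by weakening this bound.

\begin{corollary}[{\citealp[Theorem 9]{escande}}]\label{cor:escande}
Let Assumptions~\ref{ass:exist}--\ref{ass:quad} hold with $0<\beta-\alpha<2$, and let $p_n\le3/4$. Set $q=\min(\beta-\alpha,1)$, $Q=\max(\beta-\alpha,1)$ and $s=\min\big(1,\frac2{\beta-\alpha}-1\big)$. For every $\delta>0$, with probability at least $1-p_n-\delta$,
\[
\vartheta(\Sc_\bX;\Sc)^q\le L^{\frac1Q}\Bigg(c_1^{\frac q\beta}n^{-\frac\alpha{\beta Q}}
+2^{\frac1Q}e\bigg(2\sqrt{\frac{\log(1/\delta)}{n^s}}+\frac{\log(1/\delta)}{n^s}\bigg)\Bigg)+C_n\,p_n^{\frac q{2\beta}},
\]
where $C_n=L^{\frac1Q}\big(K^{\frac q\beta}+2^{2+\frac1Q}n^{1-\frac1Q}\big)$.
\end{corollary}

\begin{proof}
The statement is void for $\delta\ge1$. Note that $q/\gamma=1/Q$ and $s=2/Q-1\le1/Q$. Raise the bound of Theorem~\ref{thm:main} to the power $q$. Since $q\le1\le\beta$, the powers $q$ and $q/\beta$ are subadditive, and the first term contributes
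\[
m^q\le c_1^{\frac q\beta}n^{-\frac\alpha{\beta Q}}+K^{\frac q\beta}p_n^{\frac q{2\beta}} .
\]
The second term is only needed for $\delta<1/2$. In that case $H=2\sqrt{nt}+2t\ge1$, and it contributes
\[
(2H/n)^{\frac1Q}\le(2/n)^{\frac1Q}H\le2^{\frac1Q}\Big(2\sqrt{t/n^s}+2t/n^s\Big).
\]
The sum of the two contributions is at most the stated bound.
\end{proof}

\section{Proof of the Main Results}\label{sec:proofs}

It remains to establish Theorem~\ref{thm:product} and Lemma~\ref{lem:mean}.

\subsection{Proof of Theorem~\ref{thm:product}}\label{sec:proof_product}

By monotone convergence, $u$ and $v$ may be assumed bounded. Suppose first that $n=1$. Fix $x,y$ such that $w=e^{b(x,y)}$ is finite, which holds for almost every pair. The numbers $\xi=u(x)v(y)$ and $\xi'=u(y)v(x)$ are both at most $w$. Their product $u(x)v(x)\cdot u(y)v(y)$ is at most $1$, because $b$ vanishes on the diagonal. Expanding $(w-\xi)(w-\xi')\ge0$ therefore gives
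\[
u(x)v(y)+u(y)v(x)\le w+w^{-1}=2\cosh b(x,y).
\]
Integration in $x$ and $y$ proves the case $n=1$.

For $n>1$, let $\bar u(x)$ and $\bar v(y)$ be the integrals of $u(\cdot,x)$ and $v(\cdot,y)$ over the first $n-1$ coordinates. The induction hypothesis, applied to $e^{-b(x,y)}u(\cdot,x)$ and $v(\cdot,y)$, gives
\[
\bar u(x)\,\bar v(y)\le\Lambda^{n-1}e^{b(x,y)},
\]
and this is trivially true when $b(x,y)=+\infty$. The case $n=1$, applied to $\Lambda^{1-n}\bar u$ and $\bar v$, completes the proof.\qed

\subsection{Proof of Lemma~\ref{lem:mean}}\label{sec:proof_mean}

Fix $\phi_*\in\Sc$ and select $\phi_\bx\in\Sc_\bx$ for each $\bx\in\Ac$. It is enough to prove the bound for $\vartheta(\phi_\bX,\Sc)$ in place of $D(\bX)$, since the selection can approach the supremum defining $D$. Let
\[
U_i=l(\phi_\bX,Y)-l(\phi_*,Y)-l(\phi_\bX,X_i)+l(\phi_*,X_i)\quad\text{if }\bX\in\Ac,
\qquad U_i=0\quad\text{otherwise}.
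\]
When $\bX\in\Ac$, Assumption~\ref{ass:growth} and $\JJ_\bX(\phi_\bX)\le\JJ_\bX(\phi_*)$ give
\begin{equation}\label{eq:decomposition}
\vartheta(\phi_\bX,\Sc)^\beta\le(\JJ-\JJ_\bX)(\phi_\bX)-(\JJ-\JJ_\bX)(\phi_*)=\frac1n\sum_{i=1}^n\E_Y U_i .
\end{equation}
Fix $i$, write $A=a(X_i,Y)$, and let $\bX'$ be the sample $\bX$ with $X_i$ replaced by $Y$. The expectation of $U_i$ is split between the events
\[
B=\{\bX\in\Ac,\ \bX'\in\Ac\},\qquad C=\{\bX\in\Ac,\ \bX'\notin\Ac\}.
\]
Given $(X_j)_{j\ne i}$, the samples $\bX$ and $\bX'$ are independent with the same law. Jensen's inequality then gives $\P(B)\ge(1-p_n)^2$, so that $\P(C)\le p_n(1-p_n)$.

\paragraph{Bounding $U_i$ on $C$.}
On $\{\bX\in\Ac\}$, one has $\vartheta(\phi_\bX,\phi_*)\le\diam(\Sc)+D(\bX)$. Hence \eqref{eq:quad} and \eqref{eq:crude} give
\[
|U_i|\le2^{\max(0,\alpha-1)}A\,\big(\diam(\Sc)^\alpha+\bar d(\bX)^r\big).
\]
By Jensen's inequality, $\E e^{\bar d(\bX)}\le\E e^A\le2$. So \eqref{eq:moments} applies to both variables, and yields $\|A\|_{L^2}\le1$ and
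\[
\|A\,\bar d(\bX)^r\|_{L^2}\le\|A\|_{L^4}\,\|\bar d(\bX)\|_{L^{4r}}^r\le2\max(2r,1)^r\le c_2 .
\]
Therefore $\|U_i\|_{L^2}\le K/4$. In particular $U_i$ is integrable, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:onC}
\E[U_i\indic_C]\le\tfrac14K\sqrt{p_n}\,\sqrt{1-p_n}.
\end{equation}

\paragraph{Bounding $U_i$ on $B$.}
Exchanging $X_i$ and $Y$ preserves the joint law and the event $B$, and turns $U_i$ into a variable $U_i'$. On $B$, the terms in $\phi_*$ cancel in the sum, and \eqref{eq:stabJ} with $d(\bX,\bX')=A/n$ gives
\begin{align*}
U_i+U_i'&=n\big(\JJ_{\bX'}(\phi_\bX)-\JJ_{\bX'}(\phi_{\bX'})\big)+n\big(\JJ_\bX(\phi_{\bX'})-\JJ_\bX(\phi_\bX)\big)\\
&\le2\,(2/n)^rA^{1+r}.
\end{align*}
By \eqref{eq:moments}, $2^r\|A^{1+r}\|_{L^2}\le2^r(1+r)^{1+r}\le c_1/4$. Since $\P(B)\le1-p_n$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:onB}
\E[U_i\indic_B]=\tfrac12\E[(U_i+U_i')\indic_B]\le\tfrac14c_1n^{-r}\sqrt{1-p_n}.
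\end{equation}

Adding \eqref{eq:onC} and \eqref{eq:onB}, and using $\sqrt{1-p_n}\ge1/2$, shows that for every $i$,
\[
\E U_i\le\tfrac14m^\beta\sqrt{1-p_n}\le\tfrac12m^\beta(1-p_n).
\]
The lemma follows by integrating \eqref{eq:decomposition} over $\{\bX\in\Ac\}$.\qed

\section{Discussion}

The rate of Corollary~\ref{cor:escande} degenerates as $\gamma=\beta-\alpha$ tends to $2$, and \citet[Section 4.2]{escande} left open whether this is caused by the proof. Theorem~\ref{thm:main} shows that it is. For $1<\gamma<2$ and fixed $\delta$, the deviation term is of order $n^{-1/(2\gamma)}$ instead of $n^{-(2-\gamma)/(2\gamma)}$, and the same bound holds for $\gamma\ge2$. The reason is that McDiarmid's inequality needs increments that add over the coordinates, which leads to replacing $(\sum_i a(x_i,y_i))^{1/\gamma}$ by $\sum_i a(x_i,y_i)^{1/\gamma}$. The separation of two sets requires no such step.

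The diameter of $\Sc$ enters only through the event $C$, on which the exchange leaves $\Ac$. Whether it can be removed from the bound when $p_n>0$ is not settled here.

\appendix
\section{Additional Proofs}

The two complements below are not used in the proofs above.

\subsection{Unbounded Sets of Minimizers}\label{app:unbounded}

Suppose that $p_n=0$ and that $\Sc$ is unbounded. The results remain true when the terms containing $p_n$ are read as zero. Indeed, the event $C$ is then negligible, so only the integrability of $U_i$ has to be checked. With $W(\bx)=\JJ_\bx(\phi_*)-\min\JJ_\bx$, one has almost surely
\[
U_i/n=\big(\JJ_{\bX'}(\phi_\bX)-\min\JJ_{\bX'}\big)+W(\bX)-W(\bX').
\]
The first term is integrable by \eqref{eq:stabJ}. By \eqref{eq:moments} and Fubini's theorem, there is $\by\in\Ac$ with $\E\,d(\bX,\by)^{1+r}<+\infty$. Then \eqref{eq:stabJ} gives
\[
0\le W(\bX)\le\JJ_\bX(\phi_*)-\JJ_\bX(\phi_\by)+2^rd(\bX,\by)^{1+r},
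\]
so $W(\bX)$ and $W(\bX')$ are integrable as well.

\subsection{The McDiarmid-type Inequality}

Theorem~\ref{thm:product} also contains the general inequality of \citet[Theorem 5]{escande}. Let $b\ge0$ be symmetric and zero on the diagonal, and scale it so that $\|b\|_{\psi_1}=1$. Let $\Bc\subseteq\Xsp^n$ with $p=\P(\bX\notin\Bc)\le3/4$, and suppose that $|f(\bx)-f(\by)|\le\sum_ib(x_i,y_i)$ for all $\bx,\by\in\Bc$.

For $\delta\in(0,1)$, let $t=\log(1/\delta)$, and take $H$ and $\lambda$ as in \eqref{eq:cosh} with $T=t-\log(1-p)$. Theorem~\ref{thm:product}, applied with $\lambda b$ to $u=e^{\lambda f}\indic_\Bc$ and $v=e^{-\lambda f}\indic_\Bc$, gives
\[
\E[u(\bX)]\,\E[v(\bX)]\le(1-p)\,\delta\,e^{\lambda H}.
\]
Both factors are positive, hence finite, so $M=\E[f(\bX)\,|\,\bX\in\Bc]$ exists. Jensen's inequality gives $\E[v(\bX)]\ge(1-p)e^{-\lambda M}$, and therefore $\E[u(\bX)]\le\delta e^{\lambda(M+H)}$. By Markov's inequality and $T\le t+2p$, with probability at least $1-p-\delta$,
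\[
f(\bX)-M\le H\le4\sqrt{np}+\sqrt{2nt}+t .
\]
This is smaller than the original bound $4n\sqrt p+e(2\sqrt{nt}+t)$, and it does not require $b$ to satisfy the triangle inequality.

\end{document}
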